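# Threshold Curves of the Stability Diagram for the Exact 2D Problem of Three Charged Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-mass stability diagram of planar trions $XXY$ is derived rigorously from the full three-particle Hamiltonian. The number of bound states is enclosed between those of two one-particle problems, uniformly in the charge and the angular momentum. Each of the two lowest energy terms is shown to cross the dissociation limit exactly once. A quantization rule is obtained that holds uniformly up to the line $Z=1$. It gives a square law for the exact critical masses with a bounded remainder, and a universal shape of the threshold curves near that line.

## 1. Introduction

Planar systems of two identical charges and a lighter opposite charge model trions in thin semiconductor layers. Their stability diagram shows, in the mass–charge plane $(m,Z)$, where each level becomes bound. Simenog, Mikhnyuk, and Bidasyuk [1] calculated the two lowest terms of this system and drew the diagram in the Born–Oppenheimer (BO) approximation. They fitted the critical masses by a square law, but noted that its quasiclassical explanation lacks justification in 2D. For antisymmetric states, their adiabatic and three-particle critical masses differ by a factor of about two.

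The planar two-center problem was studied in works [2, 3], and excited trions were calculated in works [4, 5]. Recently, Peverati [6] found numerically that the exact and adiabatic critical masses of the 3D system with $Z=1$ differ by a nearly constant amount, and explained this by formal perturbation theory. The standard rigorous BO expansions [7] concern energies that stay away from the dissociation limit, so they do not locate threshold curves. For a particle in a given potential, threshold quantization rules are well known [8–10]. The idea that a power-law tail ties together the thresholds of different angular momenta is due to Gao [11].

In this work, the threshold problem is solved at large $m$ for the exact planar Hamiltonian, with the charge as a second variable. The main results are the comparison (18), valid for all $Z\le1$, and the quantization rule (23). The latter proves the square law of work [1], extends it to every angular momentum, and determines how the threshold curves leave the line $Z=1$. No numerical input is used.

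## 2. Hamiltonian and Energy Terms

Consider three particles in the plane with

$$\hat H=\frac{\hat p_1^2+\hat p_2^2}{2m}+\frac{\hat p_3^2}{2}+\frac1{r_{12}}-\frac Z{r_{13}}-\frac Z{r_{23}},\qquad 0<Z\le1 .$$

Remove the center of mass and put $\mathbf R=\mathbf r_2-\mathbf r_1$, $\mathbf r=\mathbf r_3-(\mathbf r_1+\mathbf r_2)/2$. Measure lengths in units of $1/(\mu Z)$ and energies in units of $\mu Z^2$, where $\mu=m/(m+1)$. Then, exactly,

$$H=h(\mathbf R)+\frac{1+\zeta}{R}+\varepsilon K,\qquad \varepsilon=\frac1{m+1},\qquad \zeta=\frac1Z-1, \tag{1}$$

$$h=-\tfrac12\Delta_r-\frac1{\rho_1}-\frac1{\rho_2},\qquad K=-\Delta_R+\tfrac14\Delta_r ,$$

where $\rho_{1,2}=|\mathbf r\pm\mathbf R/2|$. In these units the continuum begins at $-2$ for all $m$ and $Z$.

The total angular momentum $L\in\mathbb Z$ and the parity under $\mathbf r\to-\mathbf r$ are conserved. We label even states by $\nu=s$ and odd states by $\nu=a$. The exchange symmetry is this parity times $(-1)^L$, so at $L=0$ the labels agree with those of work [1]. Let $N_{\nu,L}(m,Z)$ be the number of eigenvalues of $H$ below $-2$ in a given sector. It is a nondecreasing function of $Z$.

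Let $U_\nu(R)$ be the bottom of the spectrum of $h$ with parity $\nu$, and put

$$V_\nu=U_\nu+2+\frac1R,\qquad W_\nu=V_\nu+\frac\zeta R . \tag{2}$$

The operator $h$ is the average of the two operators $-\frac12\Delta-2/\rho_j$, whose lowest levels are $-8$ and $-8/9$. Hence $h\ge-8$. Moreover, $h+8/9$ is bounded below by an operator of rank one in each parity sector. Therefore:

$$\text{each sector contains at most one level of }h\text{ below }-8/9. \tag{3}$$

Below, $C$ and $c$ denote positive constants independent of $m$ and $Z$.

## 3. Term Asymptotics

Let $I_\nu=\{R>1/10:\ U_\nu(R)<-1\}$, and let $\Phi_{\mathbf R}$ be the real normalized eigenfunction belonging to $U_\nu$. An atomic trial function shows that $I_\nu$ contains all large $R$. We prove that $V_\nu$ is analytic on $I_\nu$ and that, as $R\to\infty$,

$$\frac{d^j}{dR^j}\Big(V_\nu+\frac{\gamma}{R^3}\Big)=O(R^{-4-j}),\qquad \gamma=\frac3{32},\quad j=0,1,2,\dots \tag{4}$$

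We also prove that, on $I_\nu$,

$$\|\nabla_R\Phi\|\le C,\qquad \|K\Phi\|\le CR^{-3}. \tag{5}$$

The norms are taken in $L^2(d\mathbf r)$. The coefficient $\gamma$ is known [1]. What we need are the derivative bounds, which we obtain by Hunziker's distortion method [12].

Fix $\mathbf B$ with $B\in I_\nu$ and write $\mathbf R=\mathbf B+\mathbf w$. Let $\beta(\mathbf r)$ be a fixed smooth odd function of $\mathbf r\cdot\mathbf B/B^2$, equal to $\pm\frac12$ outside the strip $|\mathbf r\cdot\mathbf B|\le B^2/4$. The map $\mathbf r\mapsto\mathbf r+\beta\mathbf w$ commutes with inversion and carries $\pm\mathbf B/2$ to $\pm\mathbf R/2$. The corresponding unitary change of variables turns $h(\mathbf R)$ into an operator $\tilde h(\mathbf w)$ with fixed singularities.

Since $|\beta\mp\frac12|\le C|\mathbf r\mp\mathbf B/2|/B$, each Coulomb term is multiplied by $1+O(|\mathbf w|/B)$. The kinetic coefficients also change by $O(|\mathbf w|/B)$. Thus the form of $\tilde h$ on $H^1$ is holomorphic for complex $|\mathbf w|<cB$, and is a small perturbation of the form of $h(\mathbf B)$. By (3), the eigenvalue and the eigenfunction $\tilde\Phi\in H^1$ are holomorphic and uniformly bounded in this ball, and the reduced resolvent is uniformly bounded.

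For large $B$, take the atomic function $\varphi=\sqrt{8/\pi}\,e^{-2|\mathbf x|}$, cut off at radius $B/5$. Let $\varphi_\nu$ be the normalized even or odd combination of its copies at $\pm\mathbf B/2$. On their supports the distortion is a translation. There $\tilde h+1/R$ is the atomic Hamiltonian plus

$$\frac1R-\frac1{|\mathbf x-\mathbf R|}=-\frac{\mathbf x\cdot\mathbf R}{R^3}-\frac{3(\mathbf x\cdot\mathbf R)^2-x^2R^2}{2R^5}+O\Big(\frac{|\mathbf x|^3}{B^4}\Big),$$

with $R=\sqrt{\mathbf R\cdot\mathbf R}$ and with $\mathbf x\to-\mathbf x$ at the other center. So $\varphi_\nu$ solves the eigenvalue equation with a residual $O(B^{-2})$. Uniformly in the complex ball,

$$\|\tilde\Phi-\varphi_\nu\|_{H^1}=O(B^{-2}),\qquad V_\nu=-\frac{\langle x^2\rangle}{4R^3}+O(B^{-4}),\qquad\langle x^2\rangle=\frac38 .$$

Cauchy's estimates give (4) and $\|\partial_w^j\tilde\Phi\|_{H^1}=O(B^{-2-j})$ for $j\ge1$.

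Undoing the distortion at $\mathbf w=0$ gives the first bound in (5). Outside the strip it also gives

$$K\Phi=-\Delta_w\tilde\Phi+2\beta\,\nabla_r\cdot\nabla_w\tilde\Phi ,$$

because the terms with $\Delta_r\Phi$ cancel when $\beta^2=1/4$. Inside the strip there are further terms, containing $\partial_w\tilde\Phi$, $\Phi$, $\nabla_r\Phi$, and $\Delta_r\Phi$ with bounded coefficients. The last three are exponentially small there by the usual exponential decay of bound states, since the strip lies at distance $B/4$ from the centers. This proves (5).

## 4. Zeros of the Terms

In this section we prove the following property, which is visible in the plots of work [1].

*Each term $V_\nu$ has exactly one zero $R_0$. This zero is simple, with $V_\nu>0$ for $R<R_0$ and $V_\nu<0$ for $R>R_0$.*

Put $\rho_1+\rho_2=R\cosh u$, $\rho_1-\rho_2=R\cos v$, and $E=-2p^2/R^2$. The quadratic form of $2(h-E)$ is then the sum of the forms of

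$$-\partial_u^2+p^2\sinh^2u-2R\cosh u,\qquad -\partial_v^2+p^2\sin^2v .$$

Let $-M$ be the lowest eigenvalue of the first operator on $u>0$, with the Neumann condition. Let $M_\nu$ be the lowest eigenvalue of the second on $\pi$-periodic ($s$) or $\pi$-antiperiodic ($a$) functions. Its eigenfunction $Y_\nu$ is even. For $\nu=a$ this holds because the cosine and sine Fourier matrices differ only in the first diagonal entry, which is smaller for cosines. So we may work on $0\le v\le\pi/2$.

It follows that $U_\nu-E$ has the sign of $M_\nu-M$. The latter quantity has a positive $p$-derivative at fixed $R$. Now set $E=-2-1/R$. Then

$$x=\frac Rp\in(0,1),\qquad p=\frac{x}{2(1-x^2)},$$

and both $x$ and $p$ increase with $R$. Write $M=p-\frac14-D$ and $M_\nu=p-\frac14-D_\nu$. Then $V_\nu$ has the same sign and the same simple zeros as $D-D_\nu$.

For $x<\frac12$, that is, $R<\frac16$, the bound $h\ge-8$ gives $V_\nu>0$. We therefore assume $x\ge\frac12$. In this section primes denote $d/dp$.

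**The radial equation.** Use Jaffé's substitution $X=X_0\,y(\tau)$, with $X_0=e^{-p\cosh u}(1+\cosh u)^{x-1/2}$ and $\tau=\tanh^2(u/2)$. It gives

$$-\tau(1-\tau)^2y_{\tau\tau}-\big[\tfrac12(1-\tau^2)-4p\tau-(3-2x)\tau(1-\tau)\big]y_\tau+\kappa\tau y=\ell y, \tag{6}$$

where

$$\kappa=(x-\tfrac12)(1-x),\qquad D=D_0+\ell,\qquad D_0=\frac{x(1-x)}{2(1+x)} .$$

The operator in (6) is $-X_0^{-2}\partial_uX_0^2\partial_u+\kappa\tau$, so $\ell\ge0$. Applied to $y=e^{-j\tau}$ with $j=\kappa/(4p+\frac12)$, it gives at most $jy/2$. Hence $\ell\le\kappa/(8p+1)$. Also,

$$\frac1{16p}-D_0-\frac\kappa{8p}=\frac{(1-x)^3(2+5x+2x^2)}{8x(1+x)}>0 .$$

Thus

$$0<D_0\le D<\frac1{16p}. \tag{7}$$

The flux $X_0^2y_u$ vanishes at both ends, and its derivative $X_0^2(\kappa\tau-\ell)y$ changes sign once, from minus to plus. So $y_\tau\le0$. First-order perturbation theory in (6) gives

$$\ell'=\big\langle\kappa'\tau+\tau[4-2x'(1-\tau)]\,y_\tau/y\big\rangle\le\max(\kappa',0),$$

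where the average has weight $X^2du$ and we used $0<x'\le9/10$. Since $\kappa'=(\frac32-2x)x'$ and $D_0'<0$, we get

$$D'<\tfrac12\quad\text{for }x\ge\tfrac12,\qquad D'\le D_0'\quad\text{for }x\ge\tfrac34 . \tag{8}$$

**The angular equation.** Put $Y=Y_0\,y(t)$, with $Y_0=e^{p\cos v}/\cos(v/2)$ and $t=\tan^2(v/2)\in[0,1]$. The equation becomes $\mathcal Ay=D_\nu y$, where

$$\mathcal A=t(1+t)^2\partial_t^2+\big[\tfrac12(1+t)(1+5t)-4pt\big]\partial_t+\tfrac t2 .$$

In particular,

$$\mathcal A(1+kt)=\tfrac k2+\big[\tfrac12-(4p-3)k\big]t+3kt^2. \tag{9}$$

**The symmetric term.** A constant trial function gives $M_s\le p^2/2$, and hence $M_s'=2p\langle\sin^2v\rangle\le p$. There are three ranges of $p$.

- For $\frac13\le p\le\frac12$, we have $D_s'\ge\frac12>D'$ by (8).
- For $\frac12\le p\le\frac32$, we have $D_s\ge p-\frac14-\frac12p^2\ge\frac18>D$ by (7).
- For $p\ge\frac32$, take $Y=Y_0(1+kt)$ with $k=1/(8p)$. By (9), $\mathcal Ay\ge y/(16p)$. Also $Y_v(\pi/2)<0$. The Rayleigh quotient then gives $D_s\ge1/(16p)>D$.

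This proves the assertion for $\nu=s$.

**The antisymmetric term for $p\le4$.** Put $q=p^2/4$. In the basis $\cos(2j+1)v$, the angular operator has diagonal entries $1+q,\ 9+2q,\ 25+2q,\dots$ and neighboring entries $-q$. Let

$$\alpha=q-p+1.264,\qquad \varrho=\frac q{24+q},$$

so that $q\varrho\le q/7$. Apply the matrix to the positive vector $(q/\alpha,1,\varrho,\varrho^2,\dots)$. Each component is multiplied by at least $p-0.264$, provided that

$$\alpha\ge q/7,\qquad \alpha\,(8+\alpha+6q/7)\ge q^2 . \tag{10}$$

The first inequality reads $\frac3{14}p^2-p+1.264\ge0$, and its discriminant is negative. With $d=4-p$, seven times the difference of the two sides of the second is

$$(0.303872-0.864d+d^2)+d^2(2.32-d+0.375d^2).$$

Both brackets have negative discriminants, so (10) holds.

A positive supersolution bounds the spectrum from below. Hence $M_a\ge p-0.264$, that is, $D_a\le0.014$. On the other hand, $p\le4$ implies $x<0.94$, so $D\ge D_0>0.0145$. Therefore $V_a>0$ for $p\le4$.

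**The antisymmetric term for $p\ge4$.** Suppose that $D_a=D$ at some $p\ge4$. We show that $D_a'>D'$ there. Put

$$k=\frac1{2(4p-3+D)}<\frac1{26},\qquad\delta=\frac k2-D>\frac{2.98}{16p(4p-3)}, \tag{11}$$

where the second bound uses (7). Write $Y_a=Y_*z$ with $Y_*=Y_0(1+kt)$. By (9),

$$(Y_*^2z_v)_v=-\Pi\,Y_*^2z,\qquad \Pi=\frac{\delta+3kt^2}{1+kt}>0 . \tag{12}$$

Hence $z$ decreases to $z(\pi/2)=0$. From now on averages have weight $Y_a^2dv$. Since $\partial_p\mathcal A=-4t\partial_t$ and $t\partial_t=\frac12\sin v\,\partial_v$,

$$D_a'\ge-4k\langle t\rangle+S,\qquad S=-2\langle \sin v\;z_v/z\rangle . \tag{13}$$

First we bound $\langle t\rangle$. If $F\ge0$ and $F(0)=0$, integration by parts and $z_v\le0$ give $\langle F_v+2F\,\partial_v\ln Y_*\rangle\ge0$. Take $F=t^j(1+t)\tan(v/2)$ with $j=1$ and $j=0$. Using $t\le1$ and $8k<0.31$, we obtain

$$4p\langle t^2\rangle\le1.5\langle t\rangle+8.81\langle t^2\rangle,\qquad 4p\langle t\rangle\le0.5+3.31\langle t\rangle+2.5\langle t^2\rangle .$$

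Hence $\langle t^2\rangle\le\langle t\rangle/4$, and

$$\langle t\rangle\le\frac1{8(p-1)} . \tag{14}$$

Next we bound $S$. The function $Y_*^2(z_v\cos v+z\sin v)$ vanishes at both ends. Its derivative is $Y_*^2z$ times

$$1-2p\sin^2v+\frac{4kt}{1+kt}-\Pi\cos v .$$

This factor is positive at $t=0$ and negative for $t\ge1/3$. It decreases on $[0,1/3]$, because there $d(\sin^2v)/dt\ge9/8$, whereas $\Pi<0.14$ and $|\Pi_t|<0.24$. Thus the function is nonnegative, which means that $z/\cos v$ increases. Consequently,

$$\int_v^{\pi/2}z\sin v'\,dv'\ge\tfrac12z(v)\cos v .$$

Insert the integrated form of (12) into $S$ and exchange the integrations. With (14), this gives

$$S\ge\langle\Pi\cos v\rangle\ge\delta\,[1-(2+k)\langle t\rangle]\ge0.915\,\delta . \tag{15}$$

Finally, since $x>0.93$,

$$-16p^2D_0'=\frac{2x^2}{1+x^2}\Big[2-\frac4{(1+x)^2}\Big]\ge\Big(1-\frac1{4p}\Big)\Big(1-\frac1{2p(1+x)}\Big)\ge1-\frac{0.51}p . \tag{16}$$

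Combining (8), (11), and (13)–(16), we find

$$16p(4p-3)(D_a'-D')\ge2.72-\frac3p-\frac4{p-1}-\frac{2.04}p>0\qquad(p\ge4).$$

So every zero of $V_a$ is simple, and the sign changes there from plus to minus. There is at most one such zero, and (4) shows that there is one.

## 5. Corrections to the Born–Oppenheimer Approximation

Fix $\nu$ and omit it from the notation. Choose $R_*<R_{**}<R_0$ with $[R_*,\infty)\subset I_\nu$. Then $V\ge c$ on $(0,R_{**}]$. Choose $\Phi_{\mathbf R}$ continuously along one ray and extend it by simultaneous rotations of $\mathbf r$ and $\mathbf R$. With this choice, $\chi(\mathbf R)\Phi_{\mathbf R}$ has the same angular momentum as $\chi$.

Let $n_L^\pm$ be the number of negative eigenvalues, with angular momentum $L$, of

$$-\Delta_R+mW(R)\pm C\Big(\frac1{R^3}+\frac\zeta R\Big) \tag{17}$$

on $R>R_*$, with the Dirichlet condition.

*There are constants $C$ and $m_0$ such that, for all $m\ge m_0$, all $0<Z\le1$, and all $L$,*

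$$n_L^+\le N_{\nu,L}(m,Z)\le n_L^- . \tag{18}$$

Let $\mathcal E$ be the quadratic form of $H+2$. First let $\psi$ vanish for $R\le R_*$. Write $\psi=\chi\Phi+\psi_\perp$, with $\psi_\perp$ orthogonal to $\Phi$ at each $\mathbf R$. We have

$$K(\chi\Phi)=-\Phi\Delta\chi-2\nabla\chi\cdot\nabla_R\Phi+\chi K\Phi,\qquad\langle\Phi,\nabla_R\Phi\rangle=0 .$$

Therefore (5) gives

$$\mathcal E[\chi\Phi]=\int\Big\{\varepsilon|\nabla\chi|^2+\big[W+O(\varepsilon R^{-3})\big]|\chi|^2\Big\}d\mathbf R, \tag{19}$$

$$2|\mathcal E(\psi_\perp,\chi\Phi)|\le\tfrac14\|\psi_\perp\|^2+C\varepsilon^2\int\big(|\nabla\chi|^2+R^{-6}|\chi|^2\big)d\mathbf R .$$

By (3), $h+2\ge10/9$ on $\psi_\perp$. Also $-\Delta_r\le4h+C$. Hence $\mathcal E[\psi_\perp]\ge\|\psi_\perp\|^2$ for small $\varepsilon$. Altogether,

$$\mathcal E[\psi]\ge\int\Big\{\varepsilon(1-C\varepsilon)|\nabla\chi|^2+(W-C\varepsilon R^{-3})|\chi|^2\Big\}d\mathbf R+\tfrac34\|\psi_\perp\|^2 . \tag{20}$$

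For a general $\psi$, take a smooth radial partition $f_0^2+f_1^2=1$, with $f_1=0$ for $R\le R_*$ and $f_0=0$ for $R\ge R_{**}$. The localization formula gives

$$\mathcal E[\psi]\ge\mathcal E[f_0\psi]+\mathcal E[f_1\psi]-C\varepsilon\int_{R\le R_{**}}|\psi|^2 .$$

Since $V\ge c$ on the support of $f_0$, we have $\mathcal E[f_0\psi]\ge(c-C\varepsilon)\|f_0\psi\|^2$. The localization error is absorbed by this term and by (20) applied to $f_1\psi$.

Thus the map $\psi\mapsto\langle\Phi,f_1\psi\rangle$ sends every negative subspace of $\mathcal E$ injectively onto a negative subspace of the integral in (20). Conversely, (19) supplies trial functions. Divide each form by the coefficient of $|\nabla\chi|^2$, and use $|W|\le C(R^{-3}+\zeta/R)$. This proves (18).

The error in (17) decays as fast as the term itself. This is essential in 2D, where an attractive error of order $R^{-2}$, however small, would create infinitely many levels.

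## 6. Stability Diagrams for the Exact Problem

The competition between the tails $-\gamma/R^3$ and $\zeta/R$ is described by a modified Mathieu equation,

$$y_{\sigma\sigma}=(L^2+b^2e^\sigma-e^{-\sigma})\,y,\qquad b\ge0 . \tag{21}$$

Take the solution that is minimal at $+\infty$: the decaying one for $b>0$, and the bounded one for $b=0$. In the allowed region put $k(\sigma)=(e^{-\sigma}-b^2e^\sigma)^{1/2}$. Define the angle $\alpha_+(\sigma)$ by $\cot\alpha_+=-y_\sigma/(ky)$. Its branch is fixed by $j\pi<\alpha_+\le(j+1)\pi$, where $j$ is the number of zeros of $y$ to the right of $\sigma$.

The Liouville–Green theorem [13, Ch. 6] states that the phase error on an interval is bounded by a constant times

$$\int\big(|k^{-1/2}(k^{-1/2})_{\sigma\sigma}|+L^2/k\big)\,d\sigma,$$

when this integral is small. On $(-\infty,\sigma]$ it is $O(e^{\sigma/2})$, uniformly in $b$, provided that $e^{-\sigma}\ge2b$. Hence, for large negative $\sigma$ in this range,

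$$\alpha_+(\sigma)=\int_\sigma^{-\ln b}k\,d\sigma'+\frac\pi4-\theta_L(b)+O(e^{\sigma/2}). \tag{22}$$

This relation defines $\theta_L(b)$. At $b=0$ the solution is the Bessel function $\mathrm J_{2|L|}(2e^{-\sigma/2})$, so $\theta_L(0)=\pi|L|$. Put

$$J_\nu(Z)=\int_0^\infty\sqrt{\max(-W_\nu,0)}\;dR .$$

**Main result.** *For each $\nu$ and $L$, there are $Z_0<1$, $m_0$, and $C$ such that, for all $m\ge m_0$ and $Z_0\le Z\le1$,*

$$\Big\lfloor\Omega-\frac C{\sqrt m}\Big\rfloor\le N_{\nu,L}(m,Z)\le\Big\lfloor\Omega+\frac C{\sqrt m}\Big\rfloor, \tag{23}$$

*where*

$$\Omega=\frac{\sqrt m\,J_\nu(Z)-\theta_L(b)}\pi+\frac12,\qquad b=m\sqrt{\frac3{32}\Big(\frac1Z-1\Big)} .$$

**Matching.** Put $\xi=\ln R$ and $\lambda=\sqrt m$. The zero-energy equations for (17) are

$$f_{\xi\xi}=\big[\lambda^2Q+L^2\pm C(e^{-\xi}+\zeta e^\xi)\big]f,\qquad Q=R^2W . \tag{24}$$

Fix a large $\xi_1$, and then take $\zeta$ sufficiently small. By Section 4 and (4), $Q$ has one simple zero $\xi_-<\xi_1$. For $\zeta>0$ it has exactly one more, $\xi_+>\xi_1$. For $\zeta=0$ set $\xi_+=\infty$.

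At $\xi_1$, define $\alpha_+$ for the minimal solution of (24) as above, with $k=\lambda\sqrt{-Q}$. Define $\alpha_-$ by $\cot\alpha_-=f_\xi/(kf)$ for the solution vanishing at $R_*$, counting its zeros to the left. By Sturm's theorem, the number of negative eigenvalues is the number of positive integers $n$ with $n\pi<\alpha_-+\alpha_+$.

The standard estimate for one simple turning point on a compact interval [13, Ch. 11] gives

$$\alpha_-=\lambda\int_{\xi_-}^{\xi_1}\sqrt{-Q}\,d\xi+\frac\pi4+O(\lambda^{-1}). \tag{25}$$

The Dirichlet point lies a fixed distance inside the forbidden region, so its effect is exponentially small.

**Reduction of the tail to (21).** Let

$$Q_0(\sigma)=\zeta e^\sigma-\gamma e^{-\sigma},\qquad\eta=e^{-\xi}+\sqrt\zeta .$$

We construct an increasing function $\sigma(\xi)$ on $\xi\ge\xi_1$ such that

$$Q(\xi)=\sigma_\xi^2\,Q_0(\sigma),\qquad \partial_\xi^j(\sigma-\xi)=O(\eta),\quad j=0,\dots,3 . \tag{26}$$

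By (4), $Q(\xi)-Q_0(\xi)=O(e^{-2\xi})$, together with all derivatives. For $\zeta=0$, define $\sigma$ by $2\sqrt\gamma\,e^{-\sigma/2}=\int_\xi^\infty\sqrt{-Q}\,d\xi'$. Then (26) is immediate.

For $\zeta>0$, let $\sigma_+=\frac12\ln(\gamma/\zeta)$ be the zero of $Q_0$, and put $x=\xi-\xi_+$. Then $\xi_+-\sigma_+=O(\sqrt\zeta)$. The difference $Q(\xi)-Q_0(\sigma_++x)$ vanishes at $x=0$, and it is $O(\eta\sqrt\zeta\cosh x)$ with all derivatives. Therefore

$$Q=2\sqrt{\gamma\zeta}\,[1+g(x)]\sinh x,\qquad \partial_x^jg=O(\eta).$$

Introduce Langer's variable

$$G_g(x)=\operatorname{sgn}x\,\Big|\int_0^x\sqrt{(1+g)|\sinh x'|}\,dx'\Big|^{2/3}.$$

The ratio $G_g/G_0-1$ is $O(\eta)$, with all derivatives. For $|x|\le1$ this follows by rescaling the integral to $[0,1]$. For $|x|\ge1$ it follows directly, since the integrand grows exponentially and $\eta(x')\le C\eta(x)$ on the integration interval.

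The function $G_0$ is a diffeomorphism of the line. For $|x|\ge\frac12$, all derivatives of $\ln|G_0|$ are bounded, and the first is bounded away from zero. Hence $\sigma=\sigma_++G_0^{-1}(G_g(x))$ satisfies (26).

The substitution $f=\sigma_\xi^{-1/2}y(\sigma)$ now turns (24) into

$$y_{\sigma\sigma}=(\lambda^2Q_0+L^2+\omega)\,y,\qquad|\omega|\le C(e^{-\sigma}+\zeta e^\sigma).$$

Here we used $2\sqrt\zeta\le e^{-\sigma}+\zeta e^\sigma$. The bound on $\omega$ is at most a constant times $dQ_0/d\sigma$. Consequently,

$$\lambda^2Q_0(\sigma-C\lambda^{-2})\le\lambda^2Q_0(\sigma)+\omega\le\lambda^2Q_0(\sigma+C\lambda^{-2}).$$

Both comparison equations are translates of (21) with the same parameter $b=\lambda^2\sqrt{\gamma\zeta}$. The translations by $\pm C\lambda^{-2}$ change the phase at the matching point by $O(\lambda^{-1})$, and so does the factor $\sigma_\xi^{-1/2}$. In the variable of (21), the matching point has $e^{-\sigma}\ge\max(c\lambda^2,2b)$. Sturm comparison, (22), and (26) give

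$$\alpha_+=\lambda\int_{\xi_1}^{\xi_+}\sqrt{-Q}\,d\xi+\frac\pi4-\theta_L(b)+O(\lambda^{-1}).$$

Adding (25), we obtain $\alpha_-+\alpha_+=\pi\Omega+O(\lambda^{-1})$ for both signs in (17). Together with (18), this proves (23).

**Critical masses.** Number the levels of a sector by $n=0,1,\dots$ At $Z=1$, rule (23) gives

$$m^{(n,L)}_{\rm crit}=\Big(\frac\pi{J_\nu(1)}\Big)^2\Big(n+|L|+\frac12\Big)^2+O(1). \tag{27}$$

The precise meaning is as follows. For $m\ge m_0$, level $n$ is bound if $m$ exceeds the first term by more than $C$, and is absent if $m$ is below it by more than $C$. The constant depends on $L$ but not on $n$.

At $L=0$, this proves the quasiclassical formula (52) of work [1], with a bounded remainder, for the exact Hamiltonian. The same matching argument applies to the BO equation itself. Thus the exact and adiabatic critical masses differ by a bounded amount, and the factor of two found in work [1] cannot persist as $n$ grows.

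**Threshold curves near $Z=1$.** Put

$$\vartheta_L(b)=\theta_L(b)+c_0\sqrt b,$$

$$c_0=\int_0^\infty\Big[\rho^{-3/2}-\sqrt{\max(\rho^{-3}-\rho^{-1},0)}\Big]d\rho=\frac{4\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)} .$$

By (22), the minimal solution can be normalized so that $y_b\simeq e^{\sigma/4}\sin(2e^{-\sigma/2}+\frac\pi4-\vartheta_L)$ as $\sigma\to-\infty$. The function $\vartheta_L$ is continuous. At $b=0$ this follows from Sturm comparison with the solutions that vanish at a distant point. The Wronskian identity

$$\sin[\vartheta_L(b')-\vartheta_L(b)]=(b'^2-b^2)\int e^\sigma y_by_{b'}\,d\sigma \tag{28}$$

shows that $\vartheta_L$ is strictly increasing. For large $b$, the turning-point estimate with parameter $\sqrt b$ gives $\theta_L(b)=O(b^{-1/2})$. Hence, for every $\Delta>0$, the equation

$$\vartheta_L(A)=\pi|L|+\Delta$$

has a unique solution $A=A_L(\Delta)$.

Substituting $R=\rho\sqrt{\gamma/\zeta}$ in $J_\nu$ and using (4) with dominated convergence, we find

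$$J_\nu(1)-J_\nu(Z)=c_0(\gamma\zeta)^{1/4}[1+o(1)].$$

So, at fixed $b$, we have $\pi\Omega=\sqrt m\,J_\nu(1)-\vartheta_L(b)+\pi/2+o(1)$. Let $Z_{n,L}(m)$ be the infimum of the charges at which level $n$ is bound. Rule (23) yields the scaling law

$$m^2\,[1-Z_{n,L}(m)]\to\frac{32}3A_L(\Delta)^2 \tag{29}$$

*whenever $m,n\to\infty$ with $\sqrt m\,J_\nu(1)-\pi(n+|L|+\frac12)\to\Delta>0$.* The limiting curve is the same for the symmetric and antisymmetric terms.

Both ends of this curve are explicit. For large $\Delta$, we have $A_L\simeq(\Delta/c_0)^2$. For $L\ne0$ and small $\Delta$, use (28) with $y_0=\sqrt\pi\,\mathrm J_{2|L|}$ and the integral $\int_0^\infty \mathrm J_j^2z^{-3}dz=1/[4j(j^2-1)]$. This gives

$$A_L^2\simeq\frac{|L|(4L^2-1)}\pi\,\Delta . \tag{30}$$

For $L=0$ and small $b$, the solution is $\mathrm K_0(2be^{\sigma/2})$ to the right of $\sigma=-\ln b$. To the left it is a combination of $\mathrm J_0(2e^{-\sigma/2})$ and $\mathrm Y_0(2e^{-\sigma/2})$. In each region the omitted potential is at most $b$ and decays exponentially, so the Volterra corrections to the coefficients are $O(b\ln^2b)$. Matching gives

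$$\frac\pi2\cot\vartheta_0=\ln\frac1b-2\gamma_E+o(1),$$

where $\gamma_E$ is Euler's constant. Therefore

$$A_0^2\simeq e^{-4\gamma_E}\,e^{-\pi/\Delta}\qquad(\Delta\to0). \tag{31}$$

Thus the limiting $L=0$ curve leaves the line $Z=1$ with an essential singularity, whereas the curves with $L\neq0$ leave it with a finite slope.

**The rest of the diagram.** Let $Z_c=[\max_R(1-RV_\nu)]^{-1}$. If $Z<Z_c$, then $W\ge c(Z)/R$, and (18) excludes bound states at large $m$. If $Z>Z_c$, then $W$ is negative on an interval, and $N_{\nu,L}\to\infty$. Hence every exact threshold curve has the horizontal asymptote $Z_c$ found adiabatically in work [1].

For all but finitely many $Z\in(Z_c,1)$, the zeros of $W$ are simple, because $RV$ is analytic on $[R_0,\infty)$ and eventually increasing. Dirichlet–Neumann bracketing inside the barriers, (18), and (25) then give

$$N_{\nu,L}=\sum_j\Big\lfloor\frac{\sqrt m\,J^{(j)}}\pi+\frac12+O(m^{-1/2})\Big\rfloor ,$$

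where $J^{(j)}$ is the part of $J_\nu(Z)$ contributed by the $j$-th well.

Since (18) is uniform in $L$, it also gives the total number of levels at any fixed $Z\le1$:

$$\sum_LN_{\nu,L}=\frac m2\int_0^\infty\max(-W_\nu,0)\,R\,dR+o(m). \tag{32}$$

To see this, bracket (17) at a large radius $\bar R$. Inside, the ordinary Weyl law applies. Outside, the potential exceeds $-Cm/R^3$. Only $|L|\le C\sqrt{m/\bar R}$ can then contribute, each with at most $C(1+\sqrt{m/\bar R})$ levels by comparison with Bessel's equation. Letting $m\to\infty$ and then $\bar R\to\infty$ proves (32).

## 7. Final Remarks

At large mass, the stability diagram of the exact planar problem is governed by the two lowest terms, right up to the dissociation limit. The critical masses obey the square law (27), which depends on $n$ and $L$ only through $n+|L|$, up to a bounded remainder. In a layer of width $1-Z\sim m^{-2}$, the threshold curves follow the universal law (29). Its form is fixed by the quadrupole tail $-3/(32R^3)$, which is absent in three dimensions.

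The results are asymptotic. The constants $C$, $m_0$, and $Z_0$ have not been evaluated, so the formulas do not replace numerical calculations for the first few levels. The offset between the exact and adiabatic critical masses is proved to be bounded, but its limit is not determined here.
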